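\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\Gt}{\mathcal{G}_{\mathrm{tight}}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fE}{\widehat{E}_0}
\newcommand{\tfE}{\widehat{E}_{\mathrm{tight}}}
\newcommand{\lr}{\leftrightarrow}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Condition (K) and Infinitesimals]{Condition (K) for inverse semigroups by way of infinitesimals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	LaLonde, Milan, and Scott proved that a Hausdorff inverse semigroup with the trapping condition satisfies Condition (K) if and only if its tight
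	groupoid is strongly effective. We give a short, self-contained proof. It rests on the observation that Condition (L) holds exactly when every
	nonzero element lies above a nonzero idempotent or a nonzero element of square zero. The same argument gives a non-Hausdorff version of the theorem
	and removes a finiteness hypothesis from its applications to ideal structure.
\end{abstract}

\maketitle

\section{Introduction}

Much of the ideal theory of graph $C^*$-algebras can be read from the path groupoid. A row-finite graph satisfies Condition (L) when this groupoid is
effective, and Condition (K) when it is \emph{strongly effective}, meaning that it remains effective on every closed invariant set of units. The path
groupoid is the tight groupoid of an inverse semigroup, so it is natural to look for versions of both conditions that apply to inverse semigroups in
general.

Such versions were found by LaLonde, Milan, and Scott \cite{LMS}. An inverse semigroup $S$ satisfies their Condition (L) if its quotient by Lenz's
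congruence $\lr$ is fundamental, and their Condition (K) if $S/I$ satisfies Condition (L) whenever $I$ is a saturated ideal. Their main result
\cite[Theorem 5.2]{LMS} states that if $S$ is Hausdorff and its idempotents have the trapping condition, then
\[
	S \text{ satisfies Condition (K) if and only if } \Gt(S) \text{ is strongly effective}.
\]
Their proof, the only one we know of, passes through two isomorphism theorems. The first identifies a reduction of $\Gt(S)$ with $\Gt(S/I)$, and the
second shows that the tight groupoid of a Hausdorff inverse semigroup is unchanged on dividing by $\lr$. The resulting groupoid is then analyzed using
$0$-disjunctive semilattices and the effectiveness criteria of \cite{ExelPardo} and \cite{LaLondeMilan}.

The proof given here needs none of these results, and it never forms the groupoid of a quotient. Following Lawson \cite{LawsonCantor}, call a nonzero
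element $t$ an \emph{infinitesimal} if $t^2 = 0$. A computation with the natural partial order shows that $S$ satisfies Condition (L) if and only if
\[
	\text{every nonzero element lies above a nonzero idempotent or an infinitesimal}.
\]
In the groupoid, idempotents detect units, and infinitesimals detect elements whose range and source differ. The displayed condition therefore says that
every nonempty open set contains an element of one of these two kinds, which for a Hausdorff groupoid is effectiveness. The same translation works on
each closed invariant set of units, with ``zero'' replaced by ``in the corresponding ideal,'' and this proves the theorem.

The ideas involved have several precedents. Lawson used infinitesimals to detect non-isotropy in the groupoids of Boolean inverse monoids
\cite{LawsonCantor, LawsonDuality}. Closest to our criterion is the result of Lawson and Scott \cite{LawsonScott} that a Boolean inverse monoid is
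fundamental if and only if each non-idempotent lies above an infinitesimal. Having no infinitesimal below $s$ amounts to $s^*s$ being weakly fixed under
$s$ in the sense of Exel and Pardo, who gave the dynamical meaning of this property in \cite[Lemma 4.9]{ExelPardo}. Steinberg and Szak\'acs
\cite{SteinbergSzakacs} showed that the tight groupoid is topologically free when the semilattice is $0$-disjunctive and every nonzero element
centralizing it lies above a nonzero idempotent. Our contribution is to see that the criterion expresses Condition (L) in an arbitrary inverse semigroup,
and to apply it directly to the reductions of $\Gt(S)$.

Section 2 collects definitions and proves the few known facts about filters that we need. The criterion for Condition (L) is established in Section 3. In
Section 4 we match saturated ideals with closed invariant sets and translate the criterion into the groupoid. The main result, Theorem \ref{thm:K},
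follows in Section 5, where we also record its consequences for ideal structure. Beyond the construction of the tight groupoid and the elementary
properties of inverse semigroups, no outside result is used before Corollary \ref{cor:algebras}.

\section{Preliminaries}

Throughout, $S$ is an inverse semigroup with zero and $E$ is its semilattice of idempotents; see \cite{LawsonBook} for background. We write $t \leq s$ if
$t \in sE$, or equivalently if $t \in Es$, and in that case $t = st^*t$. This order is preserved by multiplication and inversion, and anything below an
idempotent is idempotent. Put $s^\downarrow = \{t \in S : t \leq s\}$. We call $S$ \emph{Hausdorff} if each intersection
$s^\downarrow \cap t^\downarrow$ is a finite union of sets $u^\downarrow$. We call $S$ \emph{fundamental} if every element that commutes with all
idempotents is idempotent. (This is equivalent to the triviality of the maximal idempotent separating congruence \cite[Section 5.2]{LawsonBook}.)

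An ideal $I$ of $S$ contains $0$ and is closed downward, and $s \in I$ if and only if $s^*s \in I$. The Rees quotient $S/I$ is obtained by collapsing $I$
to $0$. Its nonzero elements are those of $S \setminus I$, ordered as in $S$. Such an element $t$ is idempotent in $S/I$ exactly when it is idempotent in
$S$, and it is an infinitesimal in $S/I$ exactly when $t^2 \in I$.

A \emph{cover} of $e \in E$ is a finite set $C \subseteq e^\downarrow$ such that each nonzero $f \leq e$ satisfies $fc \neq 0$ for some $c \in C$. Note
that $gC$ then covers $g$ for every $g \leq e$. An ideal $I$ is \emph{saturated} if it contains every idempotent that has a cover inside $I$. The
semilattice $E$ has the \emph{trapping condition} if, whenever $0 < f < e$, there is a cover $\{f, e_1, \dots, e_m\}$ of $e$ with $e_i f = 0$ for all $i$.

\subsection{Tight filters}

A \emph{filter} is a nonempty subset of $E \setminus \{0\}$ that is closed upward and closed under products. A maximal filter is an \emph{ultrafilter},
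and by Zorn's lemma each nonzero idempotent lies in one. The set $\fE$ of filters is a Hausdorff space with basic open sets
\[
	N(e; e_1, \dots, e_n) = \{ F \in \fE : e \in F \text{ and } e_1, \dots, e_n \notin F \},
\]
where $n \geq 0$ and $e_1, \dots, e_n \leq e$. When $n = 0$ we write $N^e$. The space $\tfE$ of \emph{tight filters} is the closure of the set of
ultrafilters.

The next two lemmas are standard; compare \cite{Exel, ExelPardo} and, for the trapping condition, \cite{Lenz} and \cite[Section 5]{LawsonLenz}.

\begin{lem}
\label{lem:maximal}
	Let $I$ be an ideal, and let $F$ be maximal among the filters disjoint from $I$. If $e \in F$ and $e_1, \dots, e_n \in E \setminus F$, then there is
	$g \in F$ with $g \leq e$ and $ge_i \in I$ for all $i$.
\end{lem}
\begin{proof}
	If $Fe_i$ were disjoint from $I$, its upward closure in $E$ would be a filter that is disjoint from $I$ and contains both $F$ and $e_i$. Hence
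	$g_i e_i \in I$ for some $g_i \in F$. Take $g = e g_1 \cdots g_n$.
\end{proof}

\begin{lem}
\label{lem:filters}
	Let $F$ be a filter.
	\begin{enumerate}
		\item If $F$ is an ultrafilter, the sets $N^g$ with $g \in F$ form a neighborhood base at $F$.
		\item $F$ is tight if and only if it meets every cover of each of its elements.
		\item If $E$ has the trapping condition and $F$ is tight, then $F$ is an ultrafilter.
	\end{enumerate}
\end{lem}
\begin{proof}
	Let $U = N(e; e_1, \dots, e_n)$. An ultrafilter in $U$ contains some $g \leq e$ with $ge_i = 0$ for all $i$, by Lemma \ref{lem:maximal} with
	$I = \{0\}$. Then $N^g \subseteq U$, which gives (1). Conversely, any nonzero $g$ with these properties lies in an ultrafilter, which then belongs to
	$U$. So $U$ contains no ultrafilter precisely when $\{e_1, \dots, e_n\}$ covers $e$, and (2) follows.

	For (3), let $f \in E \setminus F$. It is enough to find $g \in F$ with $gf = 0$. Choose $e \in F$. If $ef = 0$, take $g = e$. Otherwise
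	$0 < ef < e$, so $e$ has a cover $\{ef, e_1, \dots, e_m\}$ with $e_i f = e_i ef = 0$ for all $i$. Since $ef \notin F$, part (2) puts some $e_i$ in $F$.
\end{proof}

\subsection{Groupoids}

Let $G$ be an \'etale groupoid with range and source maps $r$ and $d$, and let $\iso(G) = \{x \in G : r(x) = d(x)\}$. We say $G$ is \emph{effective} if
the interior of $\iso(G)$ is the unit space $G^{(0)}$, and \emph{strongly effective} if the reduction $G|_A = d^{-1}(A)$ is effective for each closed
invariant $A \subseteq G^{(0)}$. Following Kwa\'sniewski and Meyer \cite{KM}, we call $G$ \emph{topologically free} if every nonempty open set contains a
unit or an element outside $\iso(G)$.

We recall Exel's tight groupoid $\Gt(S)$ from \cite{Exel}. Its elements are the germs $[s,F]$ with $s^*s \in F \in \tfE$, where $[s,F] = [t,F]$ if
$se = te$ for some $e \in F$. The unit space is $\tfE$. The source of $[s,F]$ is $F$, its range is the upward closure $\beta_s(F)$ of $sFs^*$, and the
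product is $[s, \beta_t(F)][t,F] = [st,F]$. For an invariant set $A \subseteq \tfE$, put
\[
	\Theta_A(s) = \{ [s,F] : s^*s \in F \in A \}.
\]
These sets form an open cover of $\Gt(S)|_A$, and $d$ maps $\Theta_A(s)$ homeomorphically onto $N^{s^*s} \cap A$. For $s, t \in S$ and $e \in E$, the
definitions give
\begin{gather}
	\Theta_A(s)\Theta_A(t) = \Theta_A(st), \qquad \Theta_A(se) = \{ [s,F] \in \Theta_A(s) : e \in F \}, \label{eq:theta} \\
	[s,F] \text{ is a unit if and only if } F \text{ contains an idempotent below } s. \label{eq:unit}
\end{gather}

The following well-known fact is the only point at which the Hausdorff hypothesis enters.

\begin{lem}
\label{lem:hausdorff}
	Let $S$ be Hausdorff and let $A \subseteq \tfE$ be invariant. Then the unit space of $G = \Gt(S)|_A$ is closed, and $G$ is effective if and only if
	it is topologically free.
\end{lem}
\begin{proof}
	The idempotents below $s$ form the set $s^\downarrow \cap (s^*s)^\downarrow$, which can be written as $e_1^\downarrow \cup \dots \cup e_n^\downarrow$.
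	By \eqref{eq:unit}, the non-units in $\Theta_A(s)$ are the germs with source in $N(s^*s; e_1, \dots, e_n)$, so they form an open set. Thus $G^{(0)}$
	is closed. It follows that $\iso(G)^\circ \setminus G^{(0)}$ is the interior of $\iso(G) \setminus G^{(0)}$, and each of the two properties says that
	this set is empty.
\end{proof}

\section{Condition (L) and Infinitesimals}

This section is purely algebraic. We begin with the relation introduced by Lenz \cite{Lenz}.

\begin{defn}
	For $a, b \in S$, write $a \to b$ if every nonzero $x \leq a$ has a nonzero lower bound in common with $b$. Write $a \lr b$ if $a \to b$ and $b \to a$.
\end{defn}

The next lemma is \cite[Proposition 3.4]{LMS}. It is needed even to state Condition (L), and we include the verification.

\begin{lem}
\label{lem:congruence}
	The relation $\lr$ is a congruence, and $a \lr 0$ only if $a = 0$.
\end{lem}
\begin{proof}
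	Directly from the definition, $\to$ is reflexive, transitive, and preserved by inversion, and $a \to 0$ forces $a = 0$. It therefore suffices to show
	that $a \to b$ implies $ca \to cb$. Let $0 \neq x \leq ca$. Since $cc^*x = x$, we have $0 \neq c^*x \leq a$. Choose a nonzero $y$ below $c^*x$ and
	$b$. Then $c^*cy = y$, so $cy$ is nonzero, and it lies below $x$ and $cb$.
\end{proof}

\begin{defn}[\cite{LMS}]
	The inverse semigroup $S$ satisfies \emph{Condition (L)} if $S/{\lr}$ is fundamental.
\end{defn}

If the class of $s$ in $S/{\lr}$ is idempotent, then it equals the class of $s^*s$. Condition (L) is therefore the statement that, for each $s \in S$,
\begin{equation}
\label{eq:L}
	se \lr es \text{ for all } e \in E \quad \Longrightarrow \quad s \lr s^*s.
\end{equation}
We now remove the congruence from this statement.

\begin{prop}
\label{prop:L}
	An inverse semigroup $S$ with zero satisfies Condition (L) if and only if every nonzero element lies above a nonzero idempotent or an infinitesimal.
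\end{prop}
\begin{proof}
	Assume \eqref{eq:L}, and let $s \neq 0$ have no infinitesimal below it. Let $e \in E$ and $0 \neq t \leq se$, and put $u = (t^*t)t$. Since
	$t \leq s$, we have $tu = t^2 \neq 0$, so $u \neq 0$. Also $u \leq t$, and $u \leq es$ because $t^*t \leq e$. Thus $se \to es$. The same argument
	applies to $s^*$ and gives $s^*e \to es^*$, which inverts to $es \to se$. Now \eqref{eq:L} yields $s \lr s^*s$. Hence $s$ and $s^*s$ have a nonzero
	common lower bound, which is necessarily idempotent.

	Conversely, assume the stated condition, and suppose $se \lr es$ for all $e \in E$. If $t \leq s$ and $t^2 = 0$, then with $e = t^*t$ we get
	\[
		t = (se)e \lr (es)e = t^*t^2 = 0,
	\]
	so $t = 0$. There is thus no infinitesimal below $s$, and so each nonzero $t \leq s$ lies above a nonzero idempotent $f$. As
	$f = f^*f \leq t^*t \leq s^*s$, this shows that $s \to s^*s$. Given $0 \neq e \leq s^*s$, take $t = se$, so that $t^*t = e$. Then $f$ lies below both
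	$e$ and $s$, which shows that $s^*s \to s$. Hence \eqref{eq:L} holds.
\end{proof}

\section{Saturated Ideals and Reductions of the Tight Groupoid}

To pass between ideals and sets of tight filters we use the kernel and hull of \cite[Section 4]{LMS}, phrased for ideals of $S$ rather than of $E$.

\begin{defn}
	For an invariant set $A \subseteq \tfE$ and an ideal $I$ of $S$, let
	\[
		k(A) = \{ s \in S : \Theta_A(s) = \emptyset \}, \qquad h(I) = \{ F \in \tfE : F \cap I = \emptyset \}.
	\]
\end{defn}

Thus $s \notin k(A)$ exactly when some filter in $A$ contains $s^*s$. We first show that the kernels of closed invariant sets are precisely the saturated
ideals. The argument is the usual one for the prime ideal theorem.

\begin{prop}
\label{prop:kernels}
	If $A \subseteq \tfE$ is invariant, then $k(A)$ is a saturated ideal. If $I$ is a saturated ideal, then $h(I)$ is closed and invariant, and
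	$k(h(I)) = I$.
\end{prop}
\begin{proof}
	The set $k(A)$ contains $0$ and is an ideal by \eqref{eq:theta}. If $e$ has a cover inside $k(A)$, then no filter in $A$ meets that cover, so by Lemma
	\ref{lem:filters}(2) none contains $e$. Hence $k(A)$ is saturated.

	The complement of $h(I)$ in $\tfE$ is a union of open sets $N^e \cap \tfE$, so $h(I)$ is closed. Let $F \in h(I)$ contain $s^*s$. For $f \in F$ we
	have $s^*(sfs^*)s = s^*sf \in F$, and so $sfs^* \notin I$. Thus $\beta_s(F) \in h(I)$, and $h(I)$ is invariant.

	Clearly $I \subseteq k(h(I))$. Let $s \notin I$. The idempotents above $s^*s$ form a filter disjoint from $I$, and Zorn's lemma enlarges it to a
	maximal such filter $F$. Suppose some $e \in F$ has a cover $C$ disjoint from $F$. By Lemma \ref{lem:maximal} there is $g \in F$ with $g \leq e$ and
	$gC \subseteq I$. But $gC$ covers $g$, so saturation gives $g \in I$, a contradiction. Hence $F$ is tight by Lemma \ref{lem:filters}(2). We have
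	found $F \in h(I)$ containing $s^*s$, so $s \notin k(h(I))$.
\end{proof}

Next we read Proposition \ref{prop:L} inside the groupoid.

\begin{prop}
\label{prop:reduction}
	Let $A \subseteq \tfE$ be an invariant set in which the ultrafilters are dense. Then $\Gt(S)|_A$ is topologically free if and only if $S/k(A)$
	satisfies Condition (L).
\end{prop}
\begin{proof}
	Write $I = k(A)$ and $\Theta = \Theta_A$, so that $\Theta(s) \neq \emptyset$ if and only if $s \notin I$. We make three observations about an element
	$s \in S$.
	\begin{enumerate}
		\item[(a)] Each nonempty open set $W \subseteq \Theta(s)$ contains $\Theta(t)$ for some $t \leq s$ with $t \notin I$.
		\item[(b)] $\Theta(s)$ contains a unit if and only if there is an idempotent $t \leq s$ with $t \notin I$.
		\item[(c)] $\Theta(s)$ contains an element $x$ with $r(x) \neq d(x)$ if and only if there is $t \leq s$ with $t \notin I$ and $t^2 \in I$.
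	\end{enumerate}

	For (a), the open subset $d(W)$ of $A$ contains an ultrafilter $F$. By Lemma \ref{lem:filters}(1) it contains $N^e \cap A$ for some $e \in F$. Then
	$[s,F] \in \Theta(se) \subseteq W$ by \eqref{eq:theta}, so we may take $t = se$. Statement (b) is immediate from \eqref{eq:unit}.

	For (c), note that by \eqref{eq:theta} we have $t^2 \in I$ exactly when $\Theta(t)$ contains no composable pair. If $t$ is as in (c), then any
	$x \in \Theta(t)$ lies in $\Theta(s)$ and is not composable with itself, so $r(x) \neq d(x)$. Conversely, given such an $x \in \Theta(s)$, choose
	disjoint open neighborhoods $U$ of $d(x)$ and $V$ of $r(x)$. The open set $W = \Theta(s) \cap d^{-1}(U) \cap r^{-1}(V)$ contains $x$ and contains no
	composable pair, so (a) provides the required $t$.

	By (a), every nonempty open subset of $\Gt(S)|_A$ contains a nonempty set of the form $\Theta(t)$. The groupoid is therefore topologically free if and
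	only if, for each $s \notin I$, the set $\Theta(s)$ contains a unit or an element $x$ with $r(x) \neq d(x)$. By (b) and (c), this says that every
	nonzero element of $S/I$ lies above a nonzero idempotent or an infinitesimal. Now apply Proposition \ref{prop:L} to $S/I$.
\end{proof}

The case $A = \tfE$ needs no trapping condition, and its kernel is $\{0\}$. Together with Lemma \ref{lem:hausdorff}, it recovers the characterization of
effectiveness by Condition (L) in \cite[Theorem 3.14]{LMS}.

\begin{cor}
	An inverse semigroup $S$ with zero satisfies Condition (L) if and only if $\Gt(S)$ is topologically free. When $S$ is Hausdorff, this holds if and
	only if $\Gt(S)$ is effective.
\end{cor}

\section{Condition (K) and Strong Effectiveness}

We can now prove the main theorem. Its last sentence is \cite[Theorem 5.2]{LMS}.

\begin{defn}[\cite{LMS}]
	The inverse semigroup $S$ satisfies \emph{Condition (K)} if Condition (L) holds in $S/I$ for every saturated ideal $I$.
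\end{defn}

\begin{thm}
\label{thm:K}
	Let $S$ be an inverse semigroup with zero whose semilattice has the trapping condition. Then $S$ satisfies Condition (K) if and only if $\Gt(S)|_A$
	is topologically free for every closed invariant $A \subseteq \tfE$. In particular, if $S$ is Hausdorff, then $S$ satisfies Condition (K) if and only
	if $\Gt(S)$ is strongly effective.
\end{thm}
\begin{proof}
	Every tight filter is an ultrafilter by Lemma \ref{lem:filters}(3), so Proposition \ref{prop:reduction} applies to every closed invariant set $A$. As
	$A$ runs through these sets, $k(A)$ runs through the saturated ideals by Proposition \ref{prop:kernels}. This proves the first statement, and the
	second follows from Lemma \ref{lem:hausdorff}.
\end{proof}

The applications in \cite{LMS} carry the additional hypothesis that every invariant order ideal of $E$ admits a finite cover. Proposition
\ref{prop:kernels} makes this unnecessary. The next result is \cite[Theorem 4.17]{LMS} without that hypothesis; for inverse semigroups with meets, compare
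\cite[Lemma 7.7]{Lenz}.

\begin{cor}
\label{cor:bijection}
	If $E$ has the trapping condition, then $h$ and $k$ are mutually inverse, inclusion-reversing bijections between the saturated ideals of $S$ and the
	closed invariant subsets of $\tfE$.
\end{cor}
\begin{proof}
	Both maps reverse inclusions, so by Proposition \ref{prop:kernels} it remains to check that $h(k(A)) = A$ for closed invariant $A$. A tight filter
	$F$ is disjoint from $k(A)$ exactly when $N^e$ meets $A$ for every $e \in F$. By parts (1) and (3) of Lemma \ref{lem:filters}, this means that $F$
	lies in the closure of $A$, which is $A$.
\end{proof}

Finally, we recall two results about a Hausdorff ample groupoid $G$. For an open invariant set $U \subseteq G^{(0)}$ and a nonzero commutative ring $R$
with identity, let $\mathcal{J}_R(U)$ be the set of functions in the Steinberg algebra $A_R(G)$ supported in $G|_U$, and let $\mathcal{J}(U)$ be the
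closure of $C_c(G|_U)$ in $C^*(G)$. By \cite[Theorem 3.1]{CEHS}, $G$ is strongly effective if and only if $\mathcal{J}_R$ is a lattice isomorphism onto
the basic ideals of $A_R(G)$. If $G$ is second countable and amenable, then by \cite[Lemma 3.1 and Corollary 5.9]{BCFS} it is strongly effective if and
only if $\mathcal{J}$ is a bijection onto the closed ideals of $C^*(G)$. These give \cite[Theorems 5.4 and 5.6]{LMS}, again without finite covers.

\begin{cor}
\label{cor:algebras}
	Let $S$ be a Hausdorff inverse semigroup with zero whose semilattice has the trapping condition. For a saturated ideal $I$, put
	$U_I = \tfE \setminus h(I)$.
	\begin{enumerate}
		\item $S$ satisfies Condition (K) if and only if $I \mapsto \mathcal{J}_R(U_I)$ is a lattice isomorphism from the saturated ideals of $S$ onto the
			basic ideals of $A_R(\Gt(S))$.
		\item If $S$ is countable and $\Gt(S)$ is amenable, then $S$ satisfies Condition (K) if and only if $I \mapsto \mathcal{J}(U_I)$ is a lattice
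			isomorphism from the saturated ideals of $S$ onto the closed ideals of $C^*(\Gt(S))$.
	\end{enumerate}
\end{cor}
\begin{proof}
	The ample groupoid $\Gt(S)$ is Hausdorff because its unit space is Hausdorff and, by Lemma \ref{lem:hausdorff}, closed. It is second countable when
	$S$ is countable. By Corollary \ref{cor:bijection}, $I \mapsto U_I$ is an order isomorphism onto the open invariant sets. Moreover, $\mathcal{J}$
	preserves and reflects inclusions, since $\mathcal{J}(U) \cap C_0(\tfE) = C_0(U)$. Now combine Theorem \ref{thm:K} with the two results just quoted.
\end{proof}

\end{document}
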